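\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\Db}{\mathsf D^{\rm b}}
\newcommand{\Eb}{\mathsf E^{\rm b}}
\newcommand{\Cc}{{\C\text{-c}}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\tH}{\operatorname{TH}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RHom}{\operatorname{RHom}}
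\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\conv}{\overset{+}{\otimes}}

\begin{document}
\title{Irregular holonomic $\D[[\hbar]]$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Riemann-Hilbert correspondence of D'Agnolo, Guillermou and Schapira to all holonomic $\D[[\hbar]]$-modules, regular or not. Their derived category is anti-equivalent to that of $\C$-constructible enhanced sheaves over $\C[[\hbar]]$. The same holds over any algebra which is finite over $\C[[\hbar_1,\dots,\hbar_r]]$. We also determine the image of the solution functor over $\C((\hbar))$.
\end{abstract}

\section*{Introduction}

Let $X$ be a complex manifold. D'Agnolo, Guillermou and Schapira \cite[Theorem~5.4]{DGS} proved that regular holonomic $\D_X[[\hbar]]$-modules correspond, at the level of derived categories, to $\C$-constructible sheaves over $\C[[\hbar]]$. The purpose of this paper is to remove the regularity hypothesis. Irregular modules with a formal parameter do occur in practice: connections $d-(B_0z^{-2}+\hbar B_1z^{-1})dz$, whose Stokes matrices are series in $\hbar$, are used to construct quantum groups (see \cite{TX}).

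Without parameter, D'Agnolo and Kashiwara \cite{DK} embedded holonomic $\D$-modules into enhanced ind-sheaves, and the image was described by Mochizuki \cite{Mo} and Ito \cite{It20} (see \cite{Ku} for another approach). Enhanced sheaves are taken there over a field. With holomorphic parameters, a correspondence for regular modules is proved in \cite{FMS}. Stokes data of a fixed irregular type with general coefficients are studied in \cite{PT}.

Our main result is Theorem~\ref{th:RH}. Let $A$ be a finite, not necessarily commutative, algebra over $\C[[\hbar_1,\dots,\hbar_r]]$. For instance, $A$ may be $\C[[\hbar]]$, or any commutative complete Noetherian local $\C$-algebra with residue field $\C$. We show that the enhanced solution functor is an equivalence
\[
\Db_{\rm hol}(\D_X^A)^{\rm op}\xrightarrow{\ \sim\ }\Eb_\Cc(A^{\rm op}_X),
\]
and we give a quasi-inverse. The target is defined without reference to $\D$-modules. It consists of the $\R$-constructible enhanced sheaves which, along every holomorphic disc, decompose on small sectors into exponentials with finite multiplicities over $A^{\rm op}$. Regular modules correspond to ordinary sheaves, which for $A=\C[[\hbar]]$ gives back the theorem of \cite{DGS}.

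As in \cite{DGS}, we argue by reduction to $\hbar=0$, using the cohomological completeness of \cite{KS12}. The difficulty is to prove that the solution complex is constructible. Morphisms of constructible enhanced sheaves are represented by morphisms of sheaves on $X\times\R$ only after a translation along $\R$, and this translation could grow with the order in $\hbar$. We overcome this by showing that any finite family of exponentials is generated by an exceptional sequence of exponentials. This gives a finiteness theorem: a complete enhanced sheaf with $\R$-constructible reduction is $\R$-constructible. A separate argument provides the sectorial decompositions over $A$.

In the last section we invert $\hbar$. It was observed in \cite[\S7]{DGS} that the solution functor then fails to be essentially surjective, even locally. We show that the enhanced functor remains fully faithful, and that its image consists of the objects admitting local lattices. For ordinary sheaves this means that the traces of the local monodromies lie in $\C[[\hbar]]$. We do not obtain such a numerical criterion for enhanced sheaves.

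\section*{Notations and conventions}

We set $P=\C[[\hbar_1,\dots,\hbar_r]]$ and denote by $\mathfrak m$ its maximal ideal. We write $[[\hbar]]$ for $[[\hbar_1,\dots,\hbar_r]]$. The letter $A$ denotes a $P$-algebra, with $P$ acting centrally, which is finitely generated as a $P$-module. We set
\[
\OO_X^\hbar=\OO_X[[\hbar]],\qquad \D_X^\hbar=\D_X[[\hbar]],\qquad \D_X^A=A\otimes_P\D_X^\hbar .
\]

The letter $\Lambda$ denotes a left Noetherian $\C$-algebra, and $\Db_f(\Lambda)$ the derived category of bounded complexes with finitely generated cohomology. Unless otherwise indicated, $\otimes$ and $\RHom$ are taken over $\C$. Injective sheaves of $\Lambda$-modules are injective over $\C$, so the usual operations on sheaves commute with forgetting the action of $\Lambda$.

\section{Formal deformations in several variables (after \cite{KS12})}

Let $\mathrm{Kos}$ be the Koszul resolution of the $P$-module $\C=P/\mathfrak m$. For a complex $K$ of sheaves of $P$-modules on a site, set
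\[
\gr K=\mathrm{Kos}\otimes_PK\simeq\C\otimes^L_PK .
\]
We regard it as a complex over $\C$, or over $\D_X$ if $K$ is a complex of $\D_X^\hbar$-modules. An action of $A$ is forgotten.

Call $K$ \emph{complete} if $R\sHom_P(P[\hbar_i^{-1}],K)=0$ for every $i$. For $r=1$ this is the cohomological completeness of \cite{KS12}. Equivalently, $R\Gamma(W;K)$ is complete for every object $W$ of the site. Complete objects form a triangulated subcategory. They are preserved by direct images and by the functors $R\sHom(G,\cdot)$ and $\RHom(G,\cdot)$.

\begin{lemma}\label{le:nak}
A morphism $u$ between complete objects is an isomorphism as soon as $\gr u$ is.
\end{lemma}

\begin{proof}
A complete object on which some $\hbar_i$ is invertible vanishes. Apply this $r$ times to the iterated cones of the $\hbar_i$ on the cone of $u$.
\end{proof}

\begin{proposition}\label{pr:coh}
Let $\mathcal R_0$ be $\D_X$, or $\C$ on a point. The ring $\mathcal R=\mathcal R_0[[\hbar]]$ is left Noetherian. An object $\M$ of $\mathsf D^+(\mathcal R)$ belongs to $\Db_{\rm coh}(\mathcal R)$ if and only if it is complete and $\gr\M\in\Db_{\rm coh}(\mathcal R_0)$.
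\end{proposition}

\begin{proof}
For $r=1$ this is proved in \cite[Chapter~1]{KS12} (see \cite[\S1]{DGS}) for any left Noetherian ring $\mathcal R_0$ having a class of ``good'' coherent modules with the following properties. The class contains $\mathcal R_0$ and is stable by subobjects, quotients and extensions. Goodness can be tested on relatively compact open sets, every coherent module is locally good, and good modules are acyclic on compact Stein sets. This applies to $\D_X$ and to $\C$.

The general case follows by adjoining the variables one at a time, once we know that for $r=1$ the ring $\mathcal R$ again has such a class. We recall the argument (cf.\ \cite[\S1.3]{KS12}). Call a coherent module $\M$ good if $\M/\hbar\M$ is good. Only stability by subobjects and acyclicity need comment. If $\M'\subset\M$ is coherent, the Artin-Rees lemma shows that on a relatively compact open set $\M'/\hbar\M'$ is a subquotient of some $\M/\hbar^n\M$. Hence $\M'$ is good. If $B$ is a compact Stein subset of an open set $U$, completeness shows that $R\Gamma(U;\M)\to R\Gamma(\operatorname{Int}B;\M)$ factors through $R\varprojlim_nR\Gamma(B;\operatorname{Cone}(\hbar^n|\M))$. The terms of this system lie in degrees $\le0$, with surjective transition maps on $H^0$. So the limit has no cohomology in positive degree, which gives the acyclicity.
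\end{proof}

A $\D_X^A$-module is coherent if and only if it is coherent over $\D_X^\hbar$. The next definition is that of \cite{DGS} when $A=P$ and $r=1$.

\begin{definition}
An object $\M\in\Db_{\rm coh}(\D_X^A)$ is holonomic (resp.\ regular holonomic) if $\gr\M$ has holonomic (resp.\ regular holonomic) cohomology over $\D_X$. These objects form the categories $\Db_{\rm hol}(\D_X^A)$ and $\Db_{\rm rh}(\D_X^A)$.
\end{definition}

\section{Enhanced sheaves with coefficients}

\subsubsection*{The subanalytic site}

Let $M$ be a real analytic manifold, $\pi\colon M\times\R\to M$ the projection, $t$ the coordinate on $\R$, and $\overline\R=\R\cup\{\pm\infty\}$. Let $\mathsf M$ be the site of open sets $W\subset M\times\R$ which are subanalytic and relatively compact in $M\times\overline\R$, with the topology generated by finite coverings. We write $\rho$ for both natural morphisms $M\times\R\to\mathsf M$ and $M\to M_{\rm sa}$. We shall use the following facts (see \cite{KS01,Pr,Ka16}).

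\begin{itemize}
\item[(S1)] $H^k(W;\cdot)$ commutes with filtrant inductive limits and vanishes for $k>\dim M+1$.
\item[(S2)] $R\rho_*$ is fully faithful. If $F$ is the restriction to $M\times\R$ of a compactly supported $\R$-constructible complex over $\C$ on $M\times\overline\R$, then $R\rho_*F$ is represented by a bounded complex of finite sums of sheaves $\C_W$.
\end{itemize}

For $*={\rm b},+$, the category of enhanced sheaves is
\[
\mathsf E^*(\Lambda_M)=\{K\in\mathsf D^*(\Lambda_{\mathsf M}): R\pi_*K=0\text{ on }M_{\rm sa}\}.
\]
The projector $K\mapsto\operatorname{Cone}(\pi^{-1}R\pi_*K\to K)$ identifies it with the quotient of $\mathsf D^*(\Lambda_{\mathsf M})$ by the image of $\pi^{-1}$. Thus $\Eb(\C_M)$ is the category of enhanced subanalytic sheaves. It is a full subcategory of the enhanced ind-sheaves of \cite{DK}, containing the $\R$-constructible ones (see \cite{It21}). For a real analytic map $f$, we denote by $\mathrm Ef^{-1}$ the functor $(f\times{\rm id})^{-1}$ followed by this projector.

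For $U\subset M$ open, subanalytic and relatively compact, set $K^U=R\sHom(\C_{U\times\R},K)$. This is the direct image of the restriction of $K$ to $U\times\R$. One has $(K^U)^{U'}\simeq K^{U\cap U'}$, and there is a Mayer-Vietoris triangle
\begin{equation}\label{eq:MV}
K^{U\cup U'}\to K^U\oplus K^{U'}\to K^{U\cap U'}\xrightarrow{+1}.
\end{equation}

\subsubsection*{Exponentials}

Let $Z\subset M$ be locally closed, subanalytic and relatively compact. Let $\varphi\colon Z\to\R$ be continuous, with graph subanalytic in $M\times\overline\R$. Denoting by $j$ the embedding of $Z\times\R$, define the \emph{exponential}
\begin{equation}\label{eq:exp}
E_Z^\varphi=\varinjlim_{a\to+\infty}F_a,\qquad F_a=R\rho_*Rj_*\C_{\{t+\varphi<a\}}.
\end{equation}
The limit is computed with functorial flabby resolutions. Up to isomorphism, $E_Z^\varphi$ depends only on $\varphi$ modulo bounded functions, and $(E_Z^\varphi)^U\simeq E_{Z\cap U}^\varphi$.

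\begin{lemma}\label{le:exp}
Let $V$ be a vector space.
\begin{itemize}
\item[\rm(i)] $E_Z^\varphi\in\Eb(\C_M)$, and $R\Gamma(W;E_Z^\varphi)\in\Db_f(\C)$ for every $W\in\mathsf M$.
\item[\rm(ii)] If $Z'$ is subanalytic and open in $Z$, the cone of $E_Z^\varphi\to E_{Z'}^\varphi$ lies in the triangulated category generated by the $E_\tau^\varphi$ with $\tau\subset Z\setminus Z'$.
\item[\rm(iii)] If $\overline Z\cap Z'=\emptyset$, then $\RHom(E_Z^\varphi,V\otimes E_{Z'}^\psi)=0$.
\item[\rm(iv)] $H^k\RHom(E_Z^\varphi,V\otimes E_Z^\psi)\simeq V\otimes\varinjlim_{b\to+\infty}H^k(Z,\{\psi-\varphi>b\};\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Set $W_Z=W\cap(Z\times\R)$. By (S1), $H^k(W;E_Z^\varphi)$ is the inductive limit of the spaces $H^k(W_Z,W_Z\cap\{t+\varphi\ge a\};\C)$. These vanish if $W=U\times\R$. In general their dimensions are bounded, by Hardt's triviality theorem.

(ii) Replacing $\C$ by $\pi^{-1}G$ in \eqref{eq:exp} defines a triangulated functor of $G\in\Db(\C_Z)$. Let $i_\tau\colon\tau\to Z$ be a locally closed subanalytic subset. This functor sends $Ri_{\tau*}\C_\tau$ to $E_\tau^\varphi$, by the K\"unneth formula in the variables $(x,t+\varphi(x))$. Now triangulate $M$ compatibly with $Z$ and $Z'$. The cone of $\C_Z\to Ri_{Z'*}\C_{Z'}$ lies in the triangulated category generated by the $Ri_{\tau*}\C_\tau$, for $\tau$ a simplex in $Z\setminus Z'$.

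(iii), (iv) Let $F'_b$ be the system defining the second exponential. One has $\RHom(E_Z^\varphi,\cdot)\simeq R\varprojlim_a\RHom(F_a,\cdot)$, and by (S1) and (S2),
\begin{equation}\label{eq:hom}
H^k\RHom(F_a,V\otimes\varinjlim_bF'_b)\simeq V\otimes\varinjlim_b\operatorname{Ext}^k(F_a,F'_b).
\end{equation}
The $\operatorname{Ext}$ groups can be computed on $M\times\R$. In case (iii) they vanish by adjunction. In case (iv) they are
\[
H^k\bigl(\{t<a-\varphi\},\{b-\psi\le t<a-\varphi\}\bigr)\simeq H^k(Z,\{\psi-\varphi>b-a\}).
\]
This isomorphism is induced by $\pi$, so it is compatible with changing $a$ and $b$. Hence the transition maps of \eqref{eq:hom} with respect to $a$ are isomorphisms, and (iv) follows.
\end{proof}

\subsubsection*{$\R$-constructible objects}

For exponentials $E_1,\dots,E_n$, denote by $\langle E_1,\dots,E_n\rangle_\Lambda$ the strictly full triangulated subcategory of $\Eb(\Lambda_M)$ generated by the objects $V\otimes E_k$ with $V\in\Db_f(\Lambda)$.

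\begin{definition}\label{def:Rc}
An object $K\in\Eb(\Lambda_M)$ is $\R$-constructible if, for every relatively compact subanalytic open set $U$, one has $K^U\in\langle E_1,\dots,E_n\rangle_\Lambda$ for some exponentials $E_k$.
\end{definition}

\begin{proposition}\label{pr:Rc}
{\rm(i)} For $\Lambda=\C$, this is the $\R$-constructibility of {\rm\cite[\S4.9]{DK}}.

{\rm(ii)} For any $\Lambda$, the functors $\mathrm Ef^{-1}$ preserve $\R$-constructibility.
\end{proposition}

\begin{proof}
(i) In the notation of \cite{DK}, set $\mathbb E_Z^\varphi=\C^{\rm E}_M\conv\C_{\{x\in Z,\ t+\varphi\ge0\}}$. Then $E_Z^\varphi\simeq R\mathcal Ihom(\pi^{-1}\C_Z,\mathbb E_Z^\varphi)[-1]$ is $\R$-constructible in the sense of loc.\ cit., which gives one implication. Moreover, if $Z$ is a cell, $E_Z^\varphi$ is a shift of the dual of $\mathbb E_Z^{-\varphi}$.

Conversely, let $K$ be $\R$-constructible in the sense of \cite{DK}. By biduality \cite[Theorem~4.9.12]{DK}, $K^U$ is the dual of $\pi^{-1}\C_U\otimes\mathrm D^{\rm E}K$. By \cite[Lemma~4.9.9]{DK}, the latter is a finite iterated extension of shifts of objects $\mathbb E_Z^\varphi$, with $Z$ a cell.

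(ii) If $f(U')\subset U$, then $(\mathrm Ef^{-1}K)^{U'}\simeq(\mathrm Ef^{-1}(K^U))^{U'}$. The functor $(\mathrm Ef^{-1}\,\cdot\,)^{U'}$ is triangulated, and commutes with $V\otimes\cdot$ by (S1). We are thus reduced to $\Lambda=\C$, which is treated in \cite[\S4.9]{DK}.
\end{proof}

\section{A finiteness theorem}

\subsubsection*{Exceptional sequences}

Following the terminology of \cite{Bo}, call a sequence $(E_1,\dots,E_n)$ of exponentials \emph{exceptional} if, for every vector space $V$,
\[
V\xrightarrow{\sim}\RHom(E_k,V\otimes E_k),\qquad \RHom(E_k,V\otimes E_l)=0\quad\text{for }k>l.
\]
For an exponential $E$ and $K\in\mathsf E^+(\Lambda_M)$, define the mutation $\mu_EK$ as the cone of the evaluation map:
\begin{equation}\label{eq:mut}
\RHom(E,K)\otimes E\to K\to\mu_EK\xrightarrow{+1}.
\end{equation}
Using injective resolutions of $K$, this defines a triangulated functor $\mu_E$. For an exceptional sequence, one checks on generators that $\RHom(E_n,\cdot)$ sends $\langle E_1,\dots,E_n\rangle_\Lambda$ to $\Db_f(\Lambda)$, and that
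\begin{equation}\label{eq:peel}
\mu_{E_n}\langle E_1,\dots,E_n\rangle_\Lambda\subset\langle E_1,\dots,E_{n-1}\rangle_\Lambda .
\end{equation}

\begin{theorem}\label{th:exc}
Let $Y\subset M$ be compact and subanalytic, and let $E_{Z_i}^{\varphi_i}$ be finitely many exponentials with $Z_i\subset Y$. There is an exceptional sequence $(E_1,\dots,E_n)$ of exponentials on subsets of $Y$ such that every $E_{Z_i}^{\varphi_i}$ belongs to $\langle E_1,\dots,E_n\rangle_\C$.
\end{theorem}

\begin{proof}
We argue by induction on $d=\dim Y$, the case $Y=\emptyset$ being trivial.

(a) Let $Y'$ be the set of regular points of $Y$ of dimension $d$. It is subanalytic and open in $Y$, and $\dim(Y\setminus Y')<d$. Extend each $\varphi_i$ by zero to $Y$, and let $\Gamma\subset M\times[0,1]^N$ be the graph over $Y'$ of the family of functions
\[
u_{ij}=(1+|\varphi_i-\varphi_j|)^{-1}.
\]
The set $\overline\Gamma$ is compact and subanalytic, and the $u_{ij}$ are continuous on it, being coordinates. Choose a subanalytic triangulation of $\overline\Gamma$ compatible with $\Gamma$, with the parts of $\Gamma$ over the sets $Z_i$ and $\{\varphi_i\le\varphi_j\}$, and with the closed sets $\{u_{ij}=0\}$. After a barycentric subdivision, each $\{u_{ij}=0\}$ meets each closed simplex in a single closed face, possibly empty.

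Let $\Sigma$ be the set of projections to $M$ of the open $d$-simplices contained in $\Gamma$. Each $\sigma\in\Sigma$ is contained in $Z_i$ or disjoint from it. So all the $\varphi_i$ are continuous on $\sigma$, and $\sigma$ is homeomorphic to the simplex above it. By invariance of domain, the sets $\sigma$ are open in $Y$. They are disjoint, and the complement $Y_1$ of their union is compact and subanalytic, of dimension $<d$.

(b) Fix $\sigma\in\Sigma$. The functions $\varphi_i|_\sigma$ are totally ordered. Keep one in each class modulo bounded functions, and call them $\psi_1\ge\dots\ge\psi_m$. We claim that $(E_\sigma^{\psi_1},\dots,E_\sigma^{\psi_m})$ is exceptional. As $\sigma$ is contractible, Lemma~\ref{le:exp}~(iv) reduces this to
\[
\varinjlim_bH^*(\sigma,\{\psi_l-\psi_k>b\})=0\quad\text{for }k>l.
\]
Identify $\sigma$ with an open linear simplex. The function $u=(1+\psi_l-\psi_k)^{-1}$ extends continuously to the closed simplex. Its zero set is a face, which is non empty because $\psi_l-\psi_k$ is unbounded. By compactness, the sets $\{u<\varepsilon\}$ form a basis of neighborhoods of this face. The face also has a basis of convex open neighborhoods, and these meet $\sigma$ in non empty convex sets. This proves the claim.

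(c) By Lemma~\ref{le:exp}~(ii), the cone of $E_{Z_i}^{\varphi_i}\to\bigoplus_{\sigma\subset Z_i}E_\sigma^{\varphi_i}$ is generated by finitely many exponentials on subsets of $Y_1$. Apply the induction hypothesis to all of these. List first the sequences found in (b), one $\sigma$ after another, and then the sequence on $Y_1$. Each $\sigma$ is disjoint from $Y_1$ and from the closures of the other members of $\Sigma$. Hence the whole list is exceptional, by Lemma~\ref{le:exp}~(iii).
\end{proof}

\subsubsection*{Reduction to $\hbar=0$}

For $V\in\Db_f(A)$ and an exponential $E$, the complex $R\Gamma(W;V\otimes E)\simeq V\otimes R\Gamma(W;E)$ belongs to $\Db_f(A)$, by Lemma~\ref{le:exp}~(i). Hence $R\Gamma(W;K)\in\Db_f(A)$ for every $\R$-constructible $K\in\Eb(A_M)$. In particular, such a $K$ is complete.

\begin{lemma}\label{le:lift}
Let $(E_1,\dots,E_n)$ be exceptional and let $K\in\mathsf E^+(A_M)$ be complete. If $\gr K\in\langle E_1,\dots,E_n\rangle_\C$, then $K\in\langle E_1,\dots,E_n\rangle_A$.
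\end{lemma}

\begin{proof}
For $n=0$ this is Lemma~\ref{le:nak}. For $n>0$, the object $V=\RHom(E_n,K)$ of $\mathsf D^+(A)$ is complete, and $\gr V\simeq\RHom(E_n,\gr K)$ belongs to $\Db_f(\C)$. By Proposition~\ref{pr:coh}, $V$ has bounded cohomology, finitely generated over $P$ and hence over $A$. So $V\otimes E_n$ is complete, and so is $\mu_{E_n}K$. By \eqref{eq:peel},
\[
\gr(\mu_{E_n}K)\simeq\mu_{E_n}(\gr K)\in\langle E_1,\dots,E_{n-1}\rangle_\C .
\]
We conclude by induction, using \eqref{eq:mut}.
\end{proof}

\begin{theorem}\label{th:fin}
An object $K\in\mathsf E^+(A_M)$ is $\R$-constructible if and only if it is complete and $\gr K$ is $\R$-constructible over $\C$.
\end{theorem}

\begin{proof}
The conditions are necessary, since $\gr(V\otimes E)\simeq(\gr V)\otimes E$. Assume them. For every $U$, the object $K^U$ is complete. By Theorem~\ref{th:exc}, $\gr(K^U)\simeq(\gr K)^U$ lies in the category generated by an exceptional sequence. So Lemma~\ref{le:lift} applies to $K^U$.

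It remains to see that $K$ is bounded. By (S1) there is $k_0$ such that $H^k(W;\gr K)=0$ for all $W$ and all $k>k_0$. Since $R\Gamma(W;K)\in\Db_f(P)$, Nakayama's lemma gives the same vanishing for $K$.
\end{proof}

\section{Normal forms}

Let $\Delta$ be the unit disc with coordinate $z$. A sector is a set
\[
S_I=\{0<|z|<\varepsilon,\ \arg z\in I\},
\]
where $\varepsilon<1$ and $I$ is an open interval of length at most $\pi$. We write $L^I$ for $L^{S_I}$. For $g\in z^{-1}\C[z^{-1}]$ we write $E_I^g$ for $E_{S_I}^{\re g}$. For a finite set $Q\subset z^{-1}\C[z^{-1}]$ we set $\langle Q\rangle_I=\langle E_I^g:g\in Q\rangle_\Lambda$.

\begin{definition}\label{def:Cc}
(a) An object $L\in\Eb(\Lambda_\Delta)$ has a \emph{normal form} if there is a finite set $Q$ such that every direction lies in a sector $S_I$ with
\[
L^I\simeq\bigoplus_{g\in Q}V_g\otimes E_I^g,\qquad V_g\in\Db_f(\Lambda).
\]
(b) Let $X$ be a complex manifold. An $\R$-constructible object $K\in\Eb(\Lambda_X)$ is \emph{$\C$-constructible} if, for every holomorphic map $f\colon\Delta\to X$, there is $q\ge1$ such that $\mathrm Ef_q^{-1}K$ has a normal form, where $f_q(z)=f(z^q)$. These objects form the full subcategory $\Eb_\Cc(\Lambda_X)$.
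\end{definition}

This definition is modeled on the curve test of \cite{Mo}.

Let $g\ne h$, and let $cz^{-k}$ be the most singular term of $h-g$. The integer $k$ is the \emph{level} of the pair. Its \emph{Stokes directions} are the zeros of $\lambda(\theta)=\re(ce^{-ik\theta})$, which are spaced by $\pi/k$. A direction is \emph{generic} if it is not a Stokes direction of any pair in $Q$. An interval is \emph{short} for $Q$ if its endpoints are generic and it contains at most one Stokes direction of each pair.

\begin{lemma}\label{le:short}
Let $I$ be short and let $g\ne h$ be in $Q$. If $\lambda$ is positive somewhere on $I$, then $\RHom(E_I^g,V\otimes E_I^h)=0$ for every vector space $V$.
\end{lemma}

\begin{proof}
Set $u=\re(h-g)$. For fixed $b$, the function $|z|^k(u-b)$ of $\arg z$ tends to $\lambda$ in $C^1(\overline I)$ as $|z|\to0$. The function $\lambda$ has at most one zero on $\overline I$, which is simple and interior. Hence, for $\delta$ small enough depending on $b$, the open set $S_I\cap\{u>b,\ |z|<\delta\}$ meets each circle of radius $<\delta$ in a non empty arc. It is therefore contractible. Since $u$ is bounded for $|z|\ge\delta$, these sets and the sets $S_I\cap\{u>b\}$ are mutually cofinal. Apply Lemma~\ref{le:exp}~(iv).
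\end{proof}

Thus, for a generic $\theta$ in a short interval $I$, the $E_I^g$ form an exceptional sequence when listed by decreasing growth of $\re g$ along $\theta$. If the pair $g,h$ has a Stokes direction in $I$, the vanishing holds in both directions. These orthogonality relations also hold over $\Lambda$, because
\[
\RHom_\Lambda(V\otimes E,L)\simeq\RHom_\Lambda(V,\RHom(E,L)).
\]

\begin{lemma}\label{le:glue}
Let $I'$, $I''$ and $I=I'\cup I''$ be short intervals, the radius being fixed. If $L^{I'}\in\langle Q\rangle_{I'}$ and $L^{I''}\in\langle Q\rangle_{I''}$, then $L^I\in\langle Q\rangle_I$.
\end{lemma}

\begin{proof}
For $Q=\emptyset$ this follows from \eqref{eq:MV}. Otherwise, choose a generic $\theta\in I'\cap I''$ and let $g\in Q$ have the smallest real part along $\theta$. For $J\subset I$, set
\[
V_J=\RHom(E_I^g,L^J)\simeq\RHom(E_J^g,L^J).
\]
The restriction $V_{I'}\to V_{I'\cap I''}$ is an isomorphism, as one checks on the generators of $\langle Q\rangle_{I'}$. The same holds for $I''$. By \eqref{eq:MV}, $V_I$ restricts isomorphically to $V_{I'}$ and $V_{I''}$, and in particular $V_I\in\Db_f(\Lambda)$. So the mutation of $L^I$ by $E_I^g$ restricts to the mutations of $L^{I'}$ and $L^{I''}$. By \eqref{eq:peel} it satisfies the hypotheses with $Q\setminus\{g\}$, and we conclude by induction.
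\end{proof}

The next proof adapts the classical induction on levels for Stokes structures (see \cite{Ma}, and \cite{PT} in a derived setting). Here the local splitting is the conclusion, whereas it is part of the definition of a Stokes structure.

\begin{proposition}\label{pr:split}
Let $L\in\Eb(\Lambda_\Delta)$. Assume that there is a finite set $Q$ such that every direction lies in a sector $S_I$ with $L^I\in\langle Q\rangle_I$. Then $L$ has a normal form.
\end{proposition}

\begin{proof}
By compactness, we may fix the radius so that $L^J\in\langle Q\rangle_J$ for all intervals $J$ of small enough length. Any given direction lies in an interval $I_0=(\alpha,\alpha+\pi)$ such that all of $\alpha+\mathbb Q\pi$ is generic. Write $I_0=J_1\cup\dots\cup J_m$, where the $J_i$ are intervals with generic endpoints, and $J_i$ meets only $J_{i\pm1}$. Take them so small that $L^{J_i}\in\langle Q\rangle_{J_i}$, and that their lengths are $<\pi/2k$ for every level $k$ occurring in $Q$. For each such $k$, every $J_i$ then lies in a subinterval of $I_0$ of length $\pi/k$ with generic endpoints.

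We prove the following statement by induction on the cardinality of $Q'\subset Q$:

\smallskip
\emph{If an object $G$ satisfies $G^{J_i}\in\langle Q'\rangle_{J_i}$ for all $i$, then each $G^{J_i}$ is of the form $\bigoplus_{g\in Q'}V_g\otimes E^g_{J_i}$ with $V_g\in\Db_f(\Lambda)$.}
\smallskip

If $Q'$ has at most one element, this follows from \eqref{eq:peel}. Otherwise, let $k$ be the highest level in $Q'$. Partition $Q'$ into classes $Q_\nu$ according to the coefficient of $z^{-k}$. There are at least two classes.

Fix $i$, and choose $I$ of length $\pi/k$, with generic endpoints, such that $J_i\subset I\subset I_0$. It is short for $Q'$. Applying Lemma~\ref{le:glue} successively to the intervals $I\cap J_l$, we get $G^I\in\langle Q'\rangle_I$. Any two elements of different classes have a Stokes direction in $I$. So the categories $\langle Q_\nu\rangle_I$ are mutually orthogonal, and $G^I$ is a direct sum of objects of these categories. By restriction,
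\[
G^{J_i}\simeq\bigoplus\nolimits_\nu G_{i,\nu},\qquad G_{i,\nu}\in\langle Q_\nu\rangle_{J_i}.
\]

Let $J=J_i\cap J_{i+1}$. The order of growth along a generic direction in $J$ induces a total order on the classes. By Lemma~\ref{le:short}, the isomorphism $\bigoplus_\nu G_{i,\nu}^J\simeq\bigoplus_\nu G_{i+1,\nu}^J$ and its inverse are both triangular for this order. Hence $G_{i,\nu}^J\simeq G_{i+1,\nu}^J$.

We can now glue $G_{1,\nu},\dots,G_{m,\nu}$ one after another, defining the object on a union as the first term of a triangle \eqref{eq:MV}. There are no triple overlaps, so no cocycle condition arises. We obtain an object $G_\nu$ with $G_\nu^{J_i}\simeq G_{i,\nu}$ for all $i$. The induction hypothesis, applied to $G_\nu$ and $Q_\nu$, completes the proof.
\end{proof}

\begin{theorem}\label{th:Cc}
An object $K\in\mathsf E^+(A_X)$ is $\C$-constructible if and only if it is complete and $\gr K\in\Eb_\Cc(\C_X)$.
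\end{theorem}

\begin{proof}
The conditions are necessary, since $\gr$ commutes with $\mathrm Ef^{-1}$ and preserves normal forms. Assume them. By Theorem~\ref{th:fin}, $K$ is $\R$-constructible. Given $f$, choose $q$ suitable for $\gr K$ and set $L=\mathrm Ef_q^{-1}K$. By Proposition~\ref{pr:Rc}, $L$ is $\R$-constructible, hence complete. Moreover $\gr L$ has a normal form, with some set of exponents $Q$. By Lemmas~\ref{le:short} and~\ref{le:lift}, every direction lies in a sector $S_I$, with $I$ short, such that $L^I\in\langle Q\rangle_I$. Apply Proposition~\ref{pr:split}.
\end{proof}

\section{Formal extension of enhanced tempered functions}

Let $X$ be a complex manifold. Recall that $\rho^{-1}$ has an exact left adjoint $\rho_!$. The functors $p^{-1}=\pi^{-1}\rho_!$ and $p_*=\rho^{-1}\pi_*$ define a morphism of topoi $p$ from $\mathsf X$ to $X$.

Let $\OO_X^\T\in\Db(p^{-1}\D_X)$ be the complex of \cite[\S5]{Ka16}. It is the Dolbeault complex of the sheaf of tempered distributions $u(x,t)$ satisfying $\partial_tu=u$. One has $R\pi_*\OO_X^\T=0$, and $\OO_X^\T[1]$ is the object $\OO_X^{\rm E}$ of \cite{DK} (see \cite{It21}). Set
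\[
\Sol^\T(\N)=R\sHom_{p^{-1}\D_X}(p^{-1}\N,\OO_X^\T),\qquad \tH^\T(K)=Rp_*R\sHom(K,\OO_X^\T).
\]
These contravariant functors are adjoint, and the adjunction maps are the evaluation morphisms. We shall use the correspondence without parameter in the following form.

\begin{theorem}[\cite{DK,Mo,It20}]\label{th:DK}
The functors $\Sol^\T$ and $\tH^\T$ exchange $\Db_{\rm hol}(\D_X)$ and $\Eb_\Cc(\C_X)$, and the evaluation morphisms are isomorphisms on these categories.
\end{theorem}

\begin{proof}
For $\N$ holonomic, $\Sol^\T\N$ is $\R$-constructible and $\N\xrightarrow{\sim}\tH^\T\Sol^\T\N$, by \cite[\S9]{DK} (see also \cite[Theorem~6.2]{Ka16}). By the triangle identity, the other evaluation morphism is invertible on the essential image of $\Sol^\T$. Let us check that this image is given by Definition~\ref{def:Cc}.

Objects of the image are $\C$-constructible. Indeed, $\Sol^\T$ commutes with inverse images, and after a ramification the Hukuhara-Turrittin theorem, applied to each cohomology module, gives the hypothesis of Proposition~\ref{pr:split}.

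Conversely, let $K$ be $\C$-constructible and let $f\colon\Delta\to X$ be holomorphic. Apply the definition to small discs around all points of $\Delta$. It shows that the cohomology objects of $\mathrm Ef^{-1}K$ are local systems outside a discrete set. At each point of this set they are, after a ramification, sectorially sums of exponentials. Such a complex belongs to the image of $\Sol^\T$ on $\Delta$, by \cite[Theorem~3.26]{It20}. Finally, the curve test \cite[Theorem~1.1]{Mo} states that an $\R$-constructible object belongs to the image on $X$ if all its inverse images by holomorphic discs do.
\end{proof}

\subsubsection*{Formal extensions}

Let $\mathcal I$ be a bounded below injective resolution of $\OO_X^\T$ over $p^{-1}\D_X$, and set
\[
\OO_X^{\T,\hbar}=\mathcal I[[\hbar]].
\]
This is a complex of modules over $(p^{-1}\D_X)[[\hbar]]$, hence over $p^{-1}\D_X^\hbar$. Since products of injectives are injective, $R\Gamma(W;\OO_X^{\T,\hbar})\simeq\Gamma(W;\mathcal I)[[\hbar]]$. It follows that $\OO_X^{\T,\hbar}$ is bounded and complete, that $R\pi_*\OO_X^{\T,\hbar}=0$, and that $\gr\OO_X^{\T,\hbar}\simeq\OO_X^\T$.

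For $\M\in\mathsf D(\D_X^A)$ and $K\in\mathsf D(A^{\rm op}_{\mathsf X})$, define
\begin{align*}
\Sol_\hbar^\T(\M)&=R\sHom_{p^{-1}\D_X^\hbar}(p^{-1}\M,\OO_X^{\T,\hbar})\in\mathsf D(A^{\rm op}_{\mathsf X}),\\
\tH_\hbar^\T(K)&=Rp_*R\sHom_P(K,\OO_X^{\T,\hbar})\in\mathsf D(\D_X^A).
\end{align*}
In both cases $A$ acts through the first argument. Both functors take complete values. By adjunction, $R\pi_*\Sol_\hbar^\T(\M)=0$.

To compute them, choose a bounded below injective resolution $\mathcal J$ of $\OO_X^{\T,\hbar}$ over $p^{-1}\D_X^\hbar$. As $\D_X^\hbar$ is flat over $P$, the terms of $\mathcal J$ are also injective over $P$. So the two functors are given on complexes by $\sHom_{p^{-1}\D_X^\hbar}(p^{-1}\M,\mathcal J)$ and $p_*\sHom_P(K,\mathcal J)$. The evaluation morphisms
\[
\eta_\M\colon\M\to\tH_\hbar^\T\Sol_\hbar^\T\M,\qquad \epsilon_K\colon K\to\Sol_\hbar^\T\tH_\hbar^\T K
\]
are then defined on complexes, and they are $A$-linear.

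\section{Riemann-Hilbert correspondence}

\begin{lemma}\label{le:gr}
There are isomorphisms
\[
\gr\Sol_\hbar^\T\M\simeq\Sol^\T\gr\M,\qquad\gr\tH_\hbar^\T K\simeq\tH^\T\gr K.
\]
Moreover, $\gr\eta_\M$ and $\gr\epsilon_K$ are isomorphic to the evaluation morphisms of $\gr\M$ and $\gr K$ for the pair $(\Sol^\T,\tH^\T)$.
\end{lemma}

\begin{proof}
We may assume $A=P$. Let $\mathcal J_0\subset\mathcal J$ be the subcomplex annihilated by $\mathfrak m$. Its terms are injective over $p^{-1}\D_X$. By self-duality of the Koszul complex, one has in $\mathsf D(p^{-1}\D_X)$
\[
\mathcal J_0\simeq\sHom_P(\mathrm{Kos},\mathcal J)\simeq\gr\OO_X^{\T,\hbar}[-r]\simeq\OO_X^\T[-r].
\]
A $P$-linear map to $\mathcal J$ from a module annihilated by $\mathfrak m$ takes values in $\mathcal J_0$. Hence, on complexes annihilated by $\mathfrak m$, the functors $\Sol_\hbar^\T$ and $\tH_\hbar^\T$ coincide with $\Sol^\T(\cdot)[-r]$ and $\tH^\T(\cdot)[-r]$, with the same evaluation morphisms.

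Both functors are $P$-linear and defined on complexes, so they commute with the cones of the $\hbar_i$ up to a shift. Thus
\[
\gr\Sol_\hbar^\T\M\simeq\Sol_\hbar^\T(\mathrm{Kos}\otimes_P\M)[r],\qquad \gr\eta_\M\simeq\eta_{\mathrm{Kos}\otimes_P\M},
\]
and similarly for $K$. It remains to note that $\mathrm{Kos}\otimes_P\M$ is isomorphic in $\mathsf D(\D_X^\hbar)$ to a complex annihilated by $\mathfrak m$, as one sees on a flat resolution of $\M$. The same holds for $K$.
\end{proof}

\begin{theorem}\label{th:RH}
Let $X$ be a complex manifold and let $A$ be a finite algebra over $\C[[\hbar_1,\dots,\hbar_r]]$. Then
\[
\Sol_\hbar^\T\colon\Db_{\rm hol}(\D_X^A)^{\rm op}\to\Eb_\Cc(A_X^{\rm op})
\]
is well defined and is an equivalence of categories, with quasi-inverse $\tH_\hbar^\T$.
\end{theorem}

\begin{proof}
Let $\M$ be holonomic. Then $\Sol_\hbar^\T\M$ is a complete object of $\mathsf E^+(A_X^{\rm op})$. Its reduction is $\C$-constructible, by Lemma~\ref{le:gr} and Theorem~\ref{th:DK}. So $\Sol_\hbar^\T\M$ is $\C$-constructible, by Theorem~\ref{th:Cc}.

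Let $K$ be $\C$-constructible. Then $\tH_\hbar^\T K$ is a complete object of $\mathsf D^+(\D_X^A)$, and its reduction $\tH^\T\gr K$ is holonomic. By Proposition~\ref{pr:coh}, $\tH_\hbar^\T K$ has bounded coherent cohomology. Hence it is holonomic.

Finally, $\eta_\M$ and $\epsilon_K$ are morphisms between complete objects. Their reductions are isomorphisms, by Lemma~\ref{le:gr} and Theorem~\ref{th:DK}. So they are isomorphisms, by Lemma~\ref{le:nak}.
\end{proof}

\subsubsection*{Regular modules}

Set $T=\varinjlim_a\C_{\{t<a\}}$ on $\mathsf X$. The functor $T\otimes\pi^{-1}(\cdot)$ has the right adjoint $s=R\pi_*R\sHom(T,\cdot)$. Set $\sh=\rho^{-1}s$. For an $\R$-constructible complex $F$ of $\Lambda$-modules on $X$, set
\[
e(F)=T\otimes\pi^{-1}R\rho_*F .
\]
A triangulation adapted to $F$ shows that $e(F)$ is $\R$-constructible. Since $R\Gamma(U;sK)\simeq R\varprojlim_aR\Gamma(U\times(-\infty,a);K)$, the unit $R\rho_*F\to s\,e(F)$ is an isomorphism. So $e$ is fully faithful and $\sh\circ\,e\simeq{\rm id}$.

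By \cite[\S9]{DK}, one has $\sh\OO_X^\T\simeq\OO_X$, and $\Sol^\T\N\simeq e(R\sHom_{\D_X}(\N,\OO_X))$ for $\N$ regular holonomic. Thus $p_*\sHom(T,\mathcal I)$ is a flabby resolution of $\OO_X$. Taking products and testing on Stein open sets gives $\sh\OO_X^{\T,\hbar}\simeq\OO_X^\hbar$. By adjunction,
\begin{equation}\label{eq:sh}
\sh\Sol_\hbar^\T\M\simeq\Sol_\hbar\M:=R\sHom_{\D_X^\hbar}(\M,\OO_X^\hbar).
\end{equation}

\begin{corollary}\label{co:reg}
An object $\M\in\Db_{\rm hol}(\D_X^A)$ is regular if and only if $\Sol_\hbar^\T\M\simeq e(F)$ for some $F\in\Db_\Cc(A_X^{\rm op})$. The functor $\Sol_\hbar$ is an equivalence from $\Db_{\rm rh}(\D_X^A)^{\rm op}$ to $\Db_\Cc(A_X^{\rm op})$.
\end{corollary}

\begin{proof}
Let $F\in\Db_\Cc(A_X^{\rm op})$. By Kashiwara's theorem \cite{Ka84}, $\gr e(F)\simeq e(\gr F)$ is $\Sol^\T\N$ for some regular holonomic $\N$. By Theorems~\ref{th:Cc} and~\ref{th:RH}, $e(F)\simeq\Sol_\hbar^\T\M$ for a holonomic $\M$, unique up to isomorphism. It is regular, since $\gr\M\simeq\N$.

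Conversely, let $\M$ be regular, $K=\Sol_\hbar^\T\M$ and $F=\Sol_\hbar\M$. Then $F$ is complete, $\gr F$ is $\C$-constructible, and $\gr K\simeq e(\gr F)$. By Proposition~\ref{pr:coh} and Nakayama's lemma, the complexes $R\Gamma(U;F)$, for $U\in X_{\rm sa}$, are uniformly bounded with finitely generated cohomology. By \cite[\S1]{DGS}, applied to each variable in turn, $F$ and $\gr F$ have the same microsupport. Hence $F$ is weakly $\C$-constructible, by \cite[Theorem~8.5.5]{KS90}. Its stalks are its sections on small balls, so $F$ is $\C$-constructible.

The morphism $sK\to R\rho_*\rho^{-1}sK\simeq R\rho_*F$ is an isomorphism by Lemma~\ref{le:nak}. For the same reason, so is the counit $e(F)\simeq T\otimes\pi^{-1}sK\to K$. The last assertion now follows from Theorem~\ref{th:RH}, \eqref{eq:sh} and the full faithfulness of $e$.
\end{proof}

\section{$\D((\hbar))$-modules}

In this section $A=P=\C[[\hbar]]$, $\mathbb K=\C((\hbar))$ and $(\cdot)^\loc=\mathbb K\otimes_P\cdot$. As in \cite[\S7]{DGS}, a $\D_X^{\hbar,\loc}$-module is holonomic if it is locally the localization of a holonomic $\D_X^\hbar$-module. Let $\mathsf D_{\rm hol}(\D_X^{\hbar,\loc})$ be the category of complexes whose cohomology is holonomic and is bounded locally on $X$.

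Say that $K\in\mathsf D(\mathbb K_{\mathsf X})$ \emph{has local lattices} if every point of $X$ has a neighborhood $U$ over which $K\simeq K_0^\loc$ for some $K_0\in\Eb_\Cc(P_U)$. Define $\Sol^\T_\loc$ and $\tH^\T_\loc$ as before, with $\D_X^\hbar$, $P$ and $\OO_X^{\T,\hbar}$ replaced by their localizations.

\begin{lemma}\label{le:loc}
For $\M_0\in\Db_{\rm hol}(\D_X^\hbar)$ and $K_0\in\Eb_\Cc(P_X)$, the natural morphisms
\[
(\Sol_\hbar^\T\M_0)^\loc\to\Sol^\T_\loc(\M_0^\loc),\qquad(\tH_\hbar^\T K_0)^\loc\to\tH^\T_\loc(K_0^\loc)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Locally, $\M_0$ is a bounded complex of finite free modules (see \cite[\S3]{DGS}), and this gives the first isomorphism. For the second, set $G=(\OO_X^{\T,\hbar})^U$ with $U\in X_{\rm sa}$. It is enough to prove that
\[
\RHom_P(K_0^U,G)^\loc\xrightarrow{\sim}\RHom_P(K_0^U,G^\loc).
\]
Finitely generated $P$-modules have finite free resolutions, so we may replace $K_0^U$ by $P\otimes E$, with $E=\varinjlim F_a$ as in \eqref{eq:exp}. The object $(\OO_X^\T)^U$ is stable in the sense of \cite[\S\S4.7, 8.2]{DK}. Hence the projective system $\RHom(F_a,(\OO_X^\T)^U)$ has invertible transition maps. By taking products, so does $\RHom(F_a,G)$. By (S1) and (S2), $\RHom(F_a,G^\loc)\simeq\RHom(F_a,G)^\loc$. Taking the limit of these constant systems gives the result.
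\end{proof}

\begin{theorem}\label{th:loc}
The functor $\Sol^\T_\loc$ is an equivalence from $\mathsf D_{\rm hol}(\D_X^{\hbar,\loc})^{\rm op}$ to the category of objects having local lattices, with quasi-inverse $\tH^\T_\loc$.
\end{theorem}

\begin{proof}
By the existence of local finite free resolutions, a morphism between localizations of holonomic $\D_X^\hbar$-complexes is locally of the form $\hbar^{-n}u^\loc$. By induction on the amplitude, every object of $\mathsf D_{\rm hol}(\D_X^{\hbar,\loc})$ is therefore locally of the form $\M_0^\loc$, with $\M_0$ holonomic.

We must show that the two functors exchange the two categories and that the evaluation morphisms are isomorphisms. These assertions are local on $X$, so they follow from Lemma~\ref{le:loc} and Theorem~\ref{th:RH}.
\end{proof}

\begin{corollary}\label{co:trace}
For $G\in\Db_\Cc(\mathbb K_X)$, the following conditions are equivalent:
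\begin{itemize}
\item[\rm(i)] $G\simeq R\sHom_{\D_X^{\hbar,\loc}}(\M,\OO_X^{\hbar,\loc})$ for some $\M\in\mathsf D_{\rm hol}(\D_X^{\hbar,\loc})$;
\item[\rm(ii)] every point has a neighborhood with a finite complex stratification such that, on each stratum, the $H^j(G)$ are local systems whose monodromy operators all have their traces in $\C[[\hbar]]$.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds, $G$ is locally $(\Sol_\hbar\M_0)^\loc$, and $\Sol_\hbar\M_0$ is $\C$-constructible over $P$ by \cite[\S3]{DGS}. This gives (ii).

Assume (ii). By Newton's identities, the eigenvalues of the monodromy operators are integral over $P$. So the trace condition passes to each simple subquotient $L$ of these local systems. We now use Burnside's argument (see \cite{Ba}). The monodromy group $H$ of $L$ spans a simple $\mathbb K$-algebra, on which the trace form is non degenerate. Choose a basis of this algebra inside $H$. The $P$-span of $H$ lies in the $P$-span of the dual basis, so it is finitely generated. Hence $H$ preserves a lattice, and $L$ is the localization of a local system over $P$.

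Locally, $G$ is an iterated extension of shifts of the extensions by zero of such $L$. Germs of morphisms between constructible complexes commute with localization. So $G$ is locally $G_0^\loc$, with $G_0$ a $\C$-constructible complex over $P$. By Corollary~\ref{co:reg}, $e(G)$ has local lattices. By Theorem~\ref{th:loc}, $e(G)\simeq\Sol^\T_\loc\M$ for some holonomic $\M$. Lemma~\ref{le:loc} for $K_0=e(P_X)$ gives $\sh((\OO_X^{\T,\hbar})^\loc)\simeq\OO_X^{\hbar,\loc}$. Applying $\sh$ as in \eqref{eq:sh}, we obtain (i).
\end{proof}

The counterexample of \cite[\S7]{DGS} is a local system on $\C\setminus\{0\}$ with monodromy $\hbar$, extended by zero. It violates (ii), since the inverse loop has trace $\hbar^{-1}$.

\end{document}
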